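\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qab}{\Q\langle a,b\rangle}
\newcommand{\gmot}{\mathfrak{g}^{\mathfrak{m}}}
\newcommand{\bg}{\mathfrak{bg}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\imot}{\mathrm{I}^{\mathfrak{m}}}
\newcommand{\il}{\mathrm{I}^{\mathfrak{l}}}
\newcommand{\ibl}{\mathrm{I}^{\mathfrak{bl}}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\zl}{\zeta^{\mathfrak{l}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
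\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cyc}{C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{The Block Shuffle Relation via Derivations of a Free Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Keilthy's theorem that motivic multiple zeta values satisfy the block shuffle and cyclic insertion relations modulo products and lower block degree. A change of alphabet turns the Ihara bracket into the commutator of derivations of $\qab$ that kill $b$. The theorem follows because these derivations preserve a free Lie algebra. The same description gives direct proofs of the freeness, the dihedral symmetry and the differential relation for the block-graded Lie algebra. We do not use Brown's theorem on the Hoffman basis.
\end{abstract}

\maketitle

\section{Introduction}
Since Euler, many relations have been found among the multiple zeta values (MZVs)
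$$\zeta(k_1,\ldots,k_r):=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.$$
Some of them are best expressed in the block notation of Charlton \cite{charlton}. Up to sign, an MZV is an iterated integral $\mathrm{I}(0;\eps_1,\ldots,\eps_N;1)$ with $\eps_i\in\{0,1\}$. Cut the sequence $0,\eps_1,\ldots,\eps_N,1$ between every two equal neighbours. If the resulting blocks have lengths $l_1,\ldots,l_n$, the integral is written $\mathrm{I}(l_1,\ldots,l_n)$ and is said to have \emph{block degree} $n-1$. Charlton's cyclic insertion conjecture, which extends a conjecture of Borwein, Bradley, Broadhurst and Lison\v{e}k \cite{bbbl}, concerns the sum over cyclic rotations of the block lengths.

\begin{example}
The sequence $010\,|\,010\,|\,01$ gives $\mathrm{I}(3,3,2)=\zeta(3,3)$. In this case cyclic insertion reads $\mathrm{I}(3,3,2)+\mathrm{I}(3,2,3)+\mathrm{I}(2,3,3)=\mathrm{I}(8)$, that is,
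$$\zeta(3,3)-\zeta(3,1,2)+\zeta(1,2,1,2)=-\zeta(2,2,2).$$
\end{example}

Building on work of Charlton and Brown, Keilthy \cite{keilthy} studied the classes $\ibl(l_1,\ldots,l_n)$ of motivic iterated integrals modulo $\zm(2)$, products and lower block degree. Let $\Sh_{n,r}$ be the set of permutations $\pi\in S_n$ such that $\pi^{-1}$ is increasing on $\{1,\ldots,r\}$ and on $\{r+1,\ldots,n\}$, and let $\Cyc_n\subset S_n$ be the group of cyclic rotations.

\begin{thm*}[Keilthy]
For all positive integers $l_1,\ldots,l_n$ and all $1\leq r<n$,
$$\sum_{\pi\in\Sh_{n,r}}\ibl(l_{\pi(1)},\ldots,l_{\pi(n)})=0\qquad\text{and}\qquad\sum_{\pi\in\Cyc_n}\ibl(l_{\pi(1)},\ldots,l_{\pi(n)})=0.$$
\end{thm*}

Keilthy works in a Lie algebra $\bg$, generated by the leading terms of the generators of the motivic Lie algebra. He derives a formula for the Ihara action in commuting variables, by an induction on blocks followed by a change of signs \cite[\S 10]{keilthy}. He then inserts it into the shuffle sum and treats the terms case by case \cite[Theorem 6.3]{keilthy}. To return to MZVs he shows that $\bg$ is free, by appeal to Brown's theorem on the Hoffman basis \cite{brown}.

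Hirose and Sato \cite{hs} later proved a stronger, ungraded identity. Their proof constructs a multivariable block shuffle product, establishes a differential formula for it, and uses the fact that the confluence relations are motivic. They have recently given another proof, by Stokes' theorem, for real admissible values when one factor is a single block \cite[Remark 1.10]{hs2}.

In this paper we prove Keilthy's theorem by changing the alphabet. We record a step of a binary sequence as $a$ if the digit changes and as $b$ if it does not. An element of the motivic Lie algebra becomes a polynomial $F\in\qab$, and the Ihara bracket becomes the commutator of the derivations
$$D_F:\quad a\mapsto F,\qquad b\mapsto 0.$$
The block shuffle relation for $F\in\bg$ says that $Fb=D_F(ab)$ lies in the Lie algebra generated by $b,ab,a^2b,\ldots$. It is therefore enough that $D_F$ preserve this Lie algebra. That property passes automatically to commutators, and for a generator it holds because a symmetric polynomial times an antisymmetric one is antisymmetric.

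This argument occupies Sections \ref{sec:block} and \ref{sec:shuffle}. In Section \ref{sec:free} we prove that $\bg$ is free, by applying Brown's $2$-adic idea directly to the derivations, and so complete the proof of the theorem. Sections \ref{sec:dihedral} and \ref{sec:diff} recover the dihedral symmetry and the differential relation of \cite{keilthy}. No result of \cite{keilthy} or \cite{hs} is assumed.

\section{Motivic background}
Let $\mathcal{H}$ be the algebra of motivic MZVs \cite[\S 2]{brown}. Its part of weight $N$ is spanned by the motivic iterated integrals $\imot(\eps_0;\eps_1,\ldots,\eps_N;\eps_{N+1})$ with $\eps_i\in\{0,1\}$. As in \cite{keilthy}, we attach to $\eps$ the form $dt/(t-\eps)$, so that
$$\zm(k_1,\ldots,k_r)=(-1)^r\,\imot(0;1,\{0\}^{k_1-1},\ldots,1,\{0\}^{k_r-1};1).$$
Put $\mathcal{A}:=\mathcal{H}/(\zm(2))$ and $\cL:=\mathcal{A}_{>0}/\mathcal{A}_{>0}^2$, and write $\il$ and $\zl$ for images in $\cL$. We use the following standard facts, for which see \cite{dg}, \cite{goncharov} and \cite[\S\S 2--3]{brown}.

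\begin{itemize}
\item[(M1)] For $N\geq1$, the element $\il(\eps_0;\eps_1,\ldots,\eps_N;\eps_{N+1})$ vanishes if $\eps_0=\eps_{N+1}$. It is unchanged when every $\eps_i$ is replaced by $1-\eps_i$, and it is multiplied by $(-1)^N$ when the whole sequence is reversed. The sum of $\il(0;s;1)$ over all shuffles $s$ of two non-empty sequences is zero.

\item[(M2)] The motivic Lie algebra $\gmot$ is free on generators $\sigma_{2k+1}$ of weight $2k+1$, $k\geq1$. It pairs with $\cL$, compatibly with weight, and maps onto the graded dual of $\cL$. The generators can be scaled so that $\langle\sigma_{2k+1},\zl(2k+1)\rangle=1$.

\item[(M3)] The bracket of $\gmot$, called the Ihara bracket, is dual to the cobracket induced by Goncharov's coproduct. Explicitly, $\langle\{\sigma,\tau\},\il(\eps_0;\ldots;\eps_{N+1})\rangle$ equals
\begin{equation}\label{cobracket}
\sum_{i,j}\big\langle\sigma,\il(\eps_i;\ldots;\eps_j)\big\rangle\,\big\langle\tau,\il(\eps_0;\ldots,\eps_i,\eps_j,\ldots;\eps_{N+1})\big\rangle
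\end{equation}
minus the same sum with $\sigma$ and $\tau$ exchanged. The sum is over $0\leq i<j\leq N+1$ with $2\leq j-i\leq N$.
\end{itemize}

From Section \ref{sec:free} onwards we also need Zagier's evaluation \cite{zagier}, in the motivic form \cite[Theorem 4.3]{brown}. This is an input to \cite{keilthy} as well. Modulo products it is the following statement.

\begin{thm}[Zagier, Brown]\label{zagier}
For $1\leq i\leq k$,
$$\zl(\{2\}^{i-1},3,\{2\}^{k-i})=2(-1)^kc_i\,\zl(2k+1),\qquad c_i:=\binom{2k}{2i}-(1-4^{-k})\binom{2k}{2i-1}.$$
\end{thm}

\section{The block filtration and derivations}\label{sec:block}

\begin{defn}
The \emph{step word} of $(\eps_0,\ldots,\eps_{N+1})$ is the word of length $N+1$ whose $i$th letter is $a$ if $\eps_{i-1}\neq\eps_i$, and $b$ if $\eps_{i-1}=\eps_i$. For a word $w$ of length at least $2$, let $\il(w)$ be the integral of either of the two sequences with step word $w$.
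\end{defn}

By (M1) this is well defined, and $\il(w)=0$ unless $w$ contains an odd number of letters $a$. A sequence with block lengths $l_1,\ldots,l_n$ has step word
\begin{equation}\label{word}
w=a^{l_1-1}\,b\,a^{l_2-1}\,b\cdots b\,a^{l_n-1},
\end{equation}
so block degree is the degree in $b$. The block filtration $\cB_d\cL$ is spanned by the $\il(w)$ of block degree at most $d$, and $\ibl(l_1,\ldots,l_n)$ is the class of $\il(w)$ in $\cB_{n-1}\cL/\cB_{n-2}\cL$. We take it to be zero if $w$ has length less than $2$.

For $\sigma\in\gmot$, put
$$\widehat\sigma:=\sum_{|w|\geq2}\langle\sigma,\il(w)\rangle\,w\ \in\qab.$$
Words with an odd number of letters $a$ correspond bijectively to sequences from $0$ to $1$. Thus $\widehat\sigma$ is the usual image of $\sigma$ in $\Q\langle e_0,e_1\rangle$, with its monomials renamed.

\begin{defn}
For $F\in\qab$, let $D_F$ be the derivation of $\qab$ with $D_F(a)=F$ and $D_F(b)=0$. Put $\{F,G\}:=D_F(G)-D_G(F)$.
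\end{defn}

Square brackets will always denote commutators. Comparing values on $a$ and $b$, we get
\begin{equation}\label{commutator}
D_{\{F,G\}}=[D_F,D_G].
\end{equation}
Hence $\{\cdot,\cdot\}$ is a Lie bracket on $\qab$. It is graded for block degree, since substituting for an $a$ removes no $b$.

\begin{prop}\label{hom}
The map $\sigma\mapsto\widehat\sigma$ is a homomorphism of Lie algebras.
\end{prop}
\begin{proof}
Let $w$ be the step word of $(\eps_0,\ldots,\eps_{N+1})$. A pair $(i,j)$ in \eqref{cobracket} is a factorisation $w=umv$ with $|m|\geq 2$ and $uv$ non-empty, where $m$ is the step word of $(\eps_i,\ldots,\eps_j)$. The term vanishes unless $\eps_i\neq\eps_j$, and in that case the second sequence has step word $uav$. So \eqref{cobracket} equals
$$\sum_{w=umv}\langle\sigma,\il(m)\rangle\,\langle\tau,\il(uav)\rangle,$$
which is the coefficient of $w$ in $D_{\widehat\sigma}(\widehat\tau)$.
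\end{proof}

\begin{remark}
Goncharov \cite{goncharov} interprets his coproduct in terms of automorphisms of a path algebra. Proposition \ref{hom} is the infinitesimal form of this for the vertices $0$ and $1$, after they have been identified by $t\mapsto1-t$.
\end{remark}

We identify an element $F$ of block degree $n-1$ with a polynomial $F(x_1,\ldots,x_n)$, by sending the word \eqref{word} to $x_1^{l_1-1}\cdots x_n^{l_n-1}$. If $F$ and $G$ have $m$ and $n$ variables, their product in $\qab$ is
\begin{equation}\label{product}
(FG)(x_1,\ldots,x_{m+n-1})=F(x_1,\ldots,x_m)\,G(x_m,\ldots,x_{m+n-1}).
\end{equation}
The polynomial used in \cite{keilthy} is ours multiplied by the symmetric factor $x_1\cdots x_n$.

\begin{defn}
Let $p_{2k+1}$ be the part of $\widehat\sigma_{2k+1}$ of block degree one. The \emph{block-graded Lie algebra} $\bg=\bigoplus_d\bg_d$ is generated by the $p_{2k+1}$ under $\{\cdot,\cdot\}$, and is graded by block degree.
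\end{defn}

\begin{lem}\label{antisym}
The element $\widehat\sigma_{2k+1}$ has no term of block degree zero, and $p_{2k+1}(x_1,x_2)$ is antisymmetric.
\end{lem}
\begin{proof}
Both claims follow from (M1). The word $a^{2k+2}$ has an even number of letters $a$, and reversing a word of weight $2k+1$ changes the sign of its integral.
\end{proof}

In particular, a bracket of $d$ elements $p_{2k+1}$ is the block degree $d$ part of the same bracket of the $\sigma_{2k+1}$. So $\bg$ is the Lie algebra of \cite[Definition 4.3]{keilthy}.

\section{The block shuffle relation}\label{sec:shuffle}
The words $z_l:=a^{l-1}b$, $l\geq1$, freely generate a subalgebra of $\qab$. Under the commutator they generate the free Lie algebra
$$\mathfrak{f}:=\Lie[z_1,z_2,\ldots]\subset\qab.$$
Right multiplication by $b$ sends the word \eqref{word} to $z_{l_1}\cdots z_{l_n}$.

\begin{thm}\label{main}
For every $F\in\bg$, we have $Fb\in\mathfrak{f}$.
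\end{thm}
\begin{proof}
Let $p=p_{2k+1}$. Then $D_p(z_l)=Gb$, where
$$G=\sum_{i+j=l-2}a^i\,p\,a^j,\qquad\text{that is,}\qquad G(x_1,x_2)=p(x_1,x_2)\sum_{i+j=l-2}x_1^ix_2^j.$$
This polynomial is antisymmetric by Lemma \ref{antisym}, so $Gb$ is a linear combination of commutators $z_sz_t-z_tz_s$. Hence the derivation $D_p$ preserves $\mathfrak{f}$. By \eqref{commutator}, so does $D_F$ for every $F\in\bg$. Therefore $Fb=D_F(z_2)\in\mathfrak{f}$.
\end{proof}

\begin{cor}[{\cite[Theorem 6.3]{keilthy}}]\label{polyshuffle}
For $F\in\bg_{n-1}$ and $1\leq r<n$,
$$\sum_{\pi\in\Sh_{n,r}}F(x_{\pi(1)},\ldots,x_{\pi(n)})=0.$$
The same holds with $\Cyc_n$ in place of $\Sh_{n,r}$.
\end{cor}
\begin{proof}
The coefficient of $x_1^{l_1-1}\cdots x_n^{l_n-1}$ in $F(x_{\pi(1)},\ldots,x_{\pi(n)})$ is that of $z_{l_{\pi(1)}}\cdots z_{l_{\pi(n)}}$ in $Fb$. The coefficients of a Lie polynomial sum to zero over the shuffles of two non-empty words \cite[Theorem 3.1]{reutenauer}, which gives the first claim. A Lie polynomial of degree $n\geq2$ is also a linear combination of differences $uv-vu$ of words. Since $vu$ is a rotation of $uv$, this gives the second.
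\end{proof}

\begin{example}
In weight $3$ we have $p_3=2ba^3+aba^2-a^2ba-2a^3b$, and $p_3b=2[z_1,z_4]+[z_2,z_3]$.
\end{example}

\begin{remark}
The plan of passing from generators to brackets is Keilthy's. So are the use of formal letters $z_l$ and the deduction of the cyclic relation from the Lie property \cite[Corollary 6.5]{keilthy}. The computations disappear here because the $z_l$ are realised in an algebra on which $\bg$ acts by derivations.
\end{remark}

\section{Freeness and block-graded multiple zeta values}\label{sec:free}
To transfer Corollary \ref{polyshuffle} to MZVs, we must show that the leading term of every element of $\gmot$ lies in $\bg$. We first read off the generators from Zagier's formula, as in \cite[\S 5]{keilthy}. Write
$$(x_1+x_2)^{2k}=E_k+O_k,\qquad (x_1-x_2)^{2k}=E_k-O_k,$$
so that $E_k$ and $O_k$ are symmetric, and collect the monomials with even and odd exponents respectively.

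\begin{prop}[{\cite[Theorem 5.4]{keilthy}}]\label{generators}
We have $p_{2k+1}=2(x_1-x_2)\big(4^{-k}O_k-(x_1+x_2)^{2k}\big)$.
\end{prop}
\begin{proof}
Let $w_i:=a^{2i}ba^{2k+1-2i}$. For $1\leq i\leq k$ we have $\il(w_i)=(-1)^k\zl(\{2\}^{i-1},3,\{2\}^{k-i})$, so $w_i$ has coefficient $2c_i$ in $p_{2k+1}$. Shuffling $0$ with $(1,0)^k$ gives $\il(w_0)+2\sum_{i=1}^k\il(w_i)=0$. Since
$$\sum_{i=1}^kc_i=(2^{2k-1}-1)-(1-4^{-k})2^{2k-1}=-\tfrac12,$$
the word $w_0$ has coefficient $2$. The terms of $p_{2k+1}$ that are even in $x_1$ therefore add up to $2x_2E_k-2(1-4^{-k})x_1O_k$. By antisymmetry, $p_{2k+1}=2(x_2-x_1)\big(E_k+(1-4^{-k})O_k\big)$.
\end{proof}

The idea of the next proof is Brown's \cite{brown} (see also \cite{deligne}): after rescaling and reduction modulo $2$, the only term that matters is the one at the end of the word. With derivations, the cancellation of the other terms comes from the identity
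\begin{equation}\label{telescope}
D_{[a,S]}(a^m)=a^mS-Sa^m.
\end{equation}

\begin{thm}[{\cite[Theorem 4.6]{keilthy}}]\label{free}
The $p_{2k+1}$ are free generators of $\bg$.
\end{thm}
\begin{proof}
Put
$$S_k:=\frac{O_k}{2k}=\sum_{j\text{ odd}}\frac1j\binom{2k-1}{j-1}a^j\,b\,a^{2k-j}\ \in\Z_{(2)}\langle a,b\rangle,$$
where $\Z_{(2)}$ is the ring of rationals with odd denominator. As $4^k/(2k)\in2\Z_{(2)}$, Proposition \ref{generators} shows that $P_k:=\frac{4^k}{4k}\,p_{2k+1}$ has coefficients in $\Z_{(2)}$ and is congruent to $[a,S_k]$ modulo $2$. Thus $D_{P_k}$ reduces to the derivation $\delta_k:=D_{[a,S_k]}$ of $\mathbb{F}_2\langle a,b\rangle$.

Call a word \emph{good} if each of its letters $b$ has an even number of letters $a$ to its left. Let $J\subset\mathbb{F}_2\langle a,b\rangle$ be the span of the other words. Since $\delta_k$ replaces one $a$ by words with $2k+1$ letters $a$, we have $\delta_k(J)\subset J$.

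Let $w=a^{m_1}b\cdots ba^{m_n}$ be a good word with an odd number of letters $a$, so that $m_n$ is odd and the other $m_i$ are even. By \eqref{telescope}, $\delta_k(w)$ is the sum of the $2n$ terms obtained by inserting $S_k$ at either end of a factor $a^{m_i}$. All these positions, except the right end of $w$, have an even number of letters $a$ to their left. As $j$ is odd in every term of $S_k$, an insertion at such a position lies in $J$. Hence $\delta_k(w)\equiv wS_k\pmod J$. The words of $wS_k$ are again good, with an odd number of letters $a$. By induction,
$$\delta_{k_d}\cdots\delta_{k_1}(a)\equiv aS_{k_1}\cdots S_{k_d}\pmod J,$$
and the right hand side contains only good words.

The alphabetically first word of $S_k$ is $a^{2k-1}ba$, with coefficient $1$. So the first word of $aS_{k_1}\cdots S_{k_d}$ is $a^{2k_1}b\cdots a^{2k_d}ba$, which determines $(k_1,\ldots,k_d)$. The elements $D_{P_{k_d}}\cdots D_{P_{k_1}}(a)$ are therefore linearly independent modulo $2$, and hence over $\Q$. Thus the $D_{P_k}$ freely generate an associative algebra. In particular they satisfy no Lie relation, and by \eqref{commutator} neither do the $P_k$.
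\end{proof}

\begin{cor}\label{graded}
If $\sigma\in\gmot$ and $\widehat\sigma$ has no term of block degree less than $d$, then its part of block degree $d$ lies in $\bg_d$. Thus $\bg$ is the associated graded of $\gmot$ for the block filtration.
\end{cor}
\begin{proof}
Write $\sigma\neq0$ as a Lie polynomial in the $\sigma_{2k+1}$, and let $\lambda$ be its non-zero homogeneous part of least degree $e$. By Proposition \ref{hom} and Lemma \ref{antisym}, $\widehat\sigma$ is $\lambda(p_3,p_5,\ldots)\in\bg_e$ plus terms of higher block degree. By Theorem \ref{free}, $\lambda(p_3,p_5,\ldots)\neq0$. So $e\geq d$, and the part in question is either this element or zero.
\end{proof}

We can now prove the theorem of the introduction.

\begin{thm}[{\cite[Corollaries 6.4 and 6.5]{keilthy}}]\label{mzv}
Let $l_1,\ldots,l_n$ be positive integers, and let $\Pi$ be $\Cyc_n$, or $\Sh_{n,r}$ with $1\leq r<n$. Then
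$$\sum_{\pi\in\Pi}\ibl(l_{\pi(1)},\ldots,l_{\pi(n)})=0.$$
\end{thm}
\begin{proof}
Let $\xi\in\cB_{n-1}\cL$ be the corresponding sum of elements $\il(w)$. Suppose that $\sigma\in\gmot$ annihilates $\cB_{n-2}\cL$. Then $\widehat\sigma$ has no term of block degree less than $n-1$, so its part $F$ of block degree $n-1$ lies in $\bg_{n-1}$ by Corollary \ref{graded}. Now $\langle\sigma,\xi\rangle$ is a coefficient of $\sum_{\pi\in\Pi}F(x_{\pi(1)},\ldots,x_{\pi(n)})$. It vanishes by Corollary \ref{polyshuffle}, or because $\bg_0=0$ if $n=1$. Since $\gmot$ maps onto the graded dual of $\cL$, it follows that $\xi\in\cB_{n-2}\cL$.
\end{proof}

The block-graded form of a second conjecture of Charlton follows. Hirose and Sato \cite[\S 2]{hs} observed that it is a formal consequence of the block shuffle relation.

\begin{cor}[{\cite[Proposition 11.2]{keilthy}}]
For $n\geq1$ and positive integers $l_1,\ldots,l_{2n+1}$,
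$$\sum_{\pi\in\Sym(1,3,\ldots,2n+1)}\sgn(\pi)\,\ibl(l_{\pi(1)},l_2,l_{\pi(3)},\ldots,l_{2n},l_{\pi(2n+1)})=0.$$
\end{cor}
\begin{proof}
Take the shuffle relation with $r=1$. One term is $\ibl(l_1,\ldots,l_{2n+1})$. The others come in pairs, in which $l_1$ stands just before or just after $l_j$, for $j=3,5,\ldots,2n+1$. The sum of such a pair is symmetric in $l_1$ and $l_j$, so it vanishes when we antisymmetrise over the odd indices.
\end{proof}

\section{The dihedral symmetry}\label{sec:dihedral}
The dihedral symmetry also comes from a property of $D_F$ that passes to commutators. The condition is modelled on that for special derivations in Grothendieck--Teichm\"uller theory, whose link with cyclic symmetry goes back to Drinfeld \cite{drinfeld}.

\begin{thm}[{\cite[Lemmas 7.4 and 8.1, Corollary 8.4]{keilthy}}]\label{dihedral}
Every $F\in\bg_{n-1}$ has the form $(x_1-x_n)R$, for a polynomial $R$ satisfying
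$$R(x_1,\ldots,x_n)=R(x_2,\ldots,x_n,x_1)=(-1)^nR(x_n,\ldots,x_1).$$
\end{thm}
\begin{proof}
Adjoin a scalar $t$ with $t^2=0$, and put $c:=a+tb$. Consider the condition
\begin{equation}\label{special}
D_F(c)=[c,U]\quad\text{for some }U=R+tT,
\end{equation}
where $R$ and $T$ have block degrees $n-1$ and $n$. It says that $F=[a,R]$ and $[R,b]=[a,T]$. By \eqref{product}, these equations read
$$F=(x_1-x_n)R,\qquad R(x_1,\ldots,x_n)-R(x_2,\ldots,x_{n+1})=(x_1-x_{n+1})T.$$
The second has a solution $T$ exactly when its left hand side vanishes at $x_{n+1}=x_1$. So \eqref{special} holds if and only if $F=(x_1-x_n)R$ with $R$ cyclically invariant.

The generators satisfy this, being antisymmetric. If $D_F(c)=[c,U]$ and $D_{F'}(c)=[c,U']$, then \eqref{commutator} and the Jacobi identity give
\begin{equation}\label{specialbracket}
D_{\{F,F'\}}(c)=\big[c,\ D_F(U')-D_{F'}(U)+[U,U']\big].
\end{equation}
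Hence \eqref{special} holds throughout $\bg$. Finally, reversing words multiplies a Lie polynomial of degree $n$ by $(-1)^{n-1}$. So $F(x_n,\ldots,x_1)=(-1)^{n-1}F(x_1,\ldots,x_n)$ by Theorem \ref{main}, which gives the last equality.
\end{proof}

The polynomial $R$ is Keilthy's \emph{reduced block polynomial} of $F$.

\section{The differential relation}\label{sec:diff}
Write $\partial_i:=\partial/\partial x_i$. Call a polynomial in $x_1,\ldots,x_n$ \emph{balanced} if it is killed by $\pm\partial_1\pm\cdots\pm\partial_n$ for some choice of signs. We prove the differential relation in the form suggested in \cite[Remark 9.3]{keilthy}.

\begin{thm}[{\cite[Theorem 9.2]{keilthy}}]
The reduced block polynomial $R$ of any $F\in\bg_{n-1}$ is a sum of balanced polynomials. In particular,
$$\prod_{s_2,\ldots,s_n\in\{\pm1\}}(\partial_1+s_2\partial_2+\cdots+s_n\partial_n)\,R=0.$$
\end{thm}
\begin{proof}
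For a generator, $R$ is a linear combination of $(x_1+x_2)^{2k}$ and $(x_1-x_2)^{2k}$ by Proposition \ref{generators}, and both are balanced. Suppose that the claim holds for $F$ and $F'$, with reduced polynomials $R$ and $R'$ in $m$ and $n$ variables. Setting $t=0$ in \eqref{specialbracket} shows that $\{F,F'\}$ has reduced polynomial
$$R''=D_F(R')-D_{F'}(R)+RR'-R'R.$$
By \eqref{telescope}, the first term is
\begin{align*}
\sum_{i=1}^nR(x_i,\ldots,x_{i+m-1})\big(&R'(x_1,\ldots,x_i,x_{i+m},\ldots,x_{m+n-1})\\
&-R'(x_1,\ldots,x_{i-1},x_{i+m-1},\ldots,x_{m+n-1})\big),
\end{align*}
and the second has the same form. Together with \eqref{product}, this writes $R''$ as a signed sum of products of a copy of $R$ and a copy of $R'$, which between them involve all the variables and share exactly one.

Such a product of two balanced polynomials is balanced. Indeed, after negating one of the two choices of signs if necessary, they agree at the shared variable, and the combined choice kills both factors. So $R''$ is a sum of balanced polynomials. The last assertion follows because the factors of the operator commute, and every balanced polynomial is killed by one of them.
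\end{proof}

\section{Further remarks}
The proofs of Theorems \ref{main} and \ref{dihedral} use nothing about the generators except their antisymmetry. The block shuffle relation and the dihedral symmetry therefore hold in the larger Lie algebra generated by all antisymmetric polynomials in two variables. Zagier's formula is needed only for the differential relation and for the identification of $\bg$ with the whole associated graded of $\gmot$.

The proof of Corollary \ref{graded} also shows that $\sigma\mapsto\widehat\sigma$ is injective, which is a theorem of Brown \cite{brown}, and that the block filtration of $\gmot$ is its lower central series. Dually, the block filtration of $\cL$ is its coradical filtration, as in \cite[\S 3]{keilthy}.

Like those of \cite{keilthy}, our arguments concern leading terms. They do not determine the terms of lower block degree in the ungraded identity of \cite{hs}.

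\end{document}
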